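\documentclass[11pt,amsmath,amssymb,prd,nofootinbib]{revtex4-2}
\usepackage{hyperref}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Causality in $f(R,L_m,T)$ gravity: G\"odel-type solutions with arbitrary matter configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Homogeneous G\"odel-type universes are studied in $f(R,L_m,T)$ gravity for arbitrary $f$ with $f_R>0$. No symmetry is imposed on the matter, and the derivatives of $f_R$ are kept. For matter couplings with the same signs as in general relativity, the allowed values of $m^2/\omega^2$ are determined exactly. A perfect fluid gives $\{2/5\}\cup[2,4)$, an electromagnetic field gives $(-\infty,4)$, and a scalar field gives only $4$. Each value occurs for some $f$. The fluid solutions are classified. Besides the G\"odel universe, they consist of a family stratified along the rotation axis and of one tilted flow with speed $\sqrt{2/5}$. Among all mixtures of these sources, only a scalar field depending on the axial coordinate alone can give a causal solution. The causal electromagnetic solution previously reported for this theory does not satisfy the field equations.
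\end{abstract}

\maketitle

\section{Introduction}

The observed acceleration of the cosmic expansion \cite{acc} has motivated many extensions of general relativity. In one class of them the curvature couples directly to matter. Examples are the $f(R,L_m)$ and $f(R,T)$ theories \cite{fRL,fRT}, both contained in the $f(R,L_m,T)$ gravity of Haghani and Harko \cite{HH}. Here $R$ is the Ricci scalar, $L_m$ is the matter Lagrangian and $T$ is the trace of the energy-momentum tensor.

The rotating universe of G\"odel \cite{godel}, which contains closed timelike curves (CTCs), provides a standard test of such theories. It belongs to a homogeneous family with two parameters, $m^2$ and $\omega$, whose members are free of CTCs exactly when $m^2\geq4\omega^2$ \cite{RT,calvao}. In general relativity a perfect fluid selects the G\"odel value $m^2=2\omega^2$ \cite{BZ}. Rebou\c{c}as and Tiomno \cite{RT} added electromagnetic and scalar fields, and reached the causal value $m^2=4\omega^2$ with a scalar field.

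The test has been repeated in $f(R)$ gravity \cite{RS}, in $f(R,T)$ gravity \cite{SF}, in Brans-Dicke theory \cite{BD} and in $f(R,L_m,\phi,X)$ gravity \cite{ESMS}. For $f(R,L_m,T)$ gravity it was carried out by Gon\c{c}alves and Santos \cite{GS}. They obtained $m^2=2\omega^2$ for a perfect fluid and $m^2=4\omega^2$ for a scalar field, and they reported causal solutions with an electromagnetic field when $f_L<-2\kappa$. In these works the fluid is comoving and the fields have a prescribed form. Shermatov, Abdullaev and Bardiev \cite{SAB} recently removed the ansatz for one scalar field in scalar-Gauss-Bonnet gravity, where the metric equations constrain its gradient algebraically.

With a curvature-matter coupling, such an ansatz is a real restriction. Although $R$ is constant, $f_R$ depends on the matter, and its second derivatives enter the field equations. Inhomogeneous matter may therefore support a homogeneous metric. In this paper the matter is allowed to depend on all four coordinates, and the fluid may have any velocity. Table \ref{tab} gives the outcome when the matter couplings have their usual signs. Several of the results hold for either sign.

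\begin{table}[h]
\begin{tabular}{lcc}
\hline
Matter content & Allowed $m^2/\omega^2$ & CTCs\\
\hline
Perfect fluid & $\{2/5\}\cup[2,4)$ & always\\
Electromagnetic field & $(-\infty,4)$ & always\\
Scalar field & $\{4\}$ & never\\
Any mixture containing a fluid or an electromagnetic field & $<4$ & always\\
\hline
\end{tabular}
\caption{G\"odel-type solutions with $f_R>0$ and normal matter, as defined in Section II. Every value in the first three rows is attained for some $f$.}
\label{tab}
\end{table}

Section II gives the field equations. In Section III a general causality bound and the integrability conditions are derived, and then applied to each type of matter. Section IV treats exponential $f(R,L_m)$ gravity, and Section V contains the conclusions.

\section{$f(R,L_m,T)$ Gravity}

The signature is $(-,+,+,+)$. Relative to Ref.~\cite{GS} this reverses the signs of $R$, $L_m$, $T$ and $f$, and leaves the first derivatives of $f$ unchanged. The action is
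\begin{equation}
I=\frac{1}{2\kappa}\int F\sqrt{-g}\,d^4x,\qquad F=f(R,L_m,T)+2\kappa L_m,
\end{equation}
with $f$ smooth and $\kappa>0$. Subscripts denote partial derivatives, and
\begin{equation}
\psi\equiv f_R,\qquad Z\equiv\tfrac12F_L+F_T .
\end{equation}
It is assumed throughout that $\psi>0$. The field equations \cite{HH} can be arranged as
\begin{equation}
S_{\mu\nu}\equiv\psi R_{\mu\nu}-\nabla_\mu\nabla_\nu\psi=\Sigma_{\mu\nu}+\left(\tfrac12F-\Box\psi\right)g_{\mu\nu},\label{fe}
\end{equation}
where
\begin{equation}
\Sigma_{\mu\nu}=-F_L\frac{\partial L_m}{\partial g^{\mu\nu}}-F_T\frac{\partial T}{\partial g^{\mu\nu}}=Z\,(T_{\mu\nu}-L_mg_{\mu\nu})+F_T\tau_{\mu\nu}
\end{equation}
and $\tau_{\mu\nu}=2g^{\alpha\beta}\partial^2L_m/\partial g^{\mu\nu}\partial g^{\alpha\beta}$.

For a perfect fluid with four-velocity $u$,
\begin{equation}
\Sigma_{\mu\nu}=Wu_\mu u_\nu+Pg_{\mu\nu}.\label{Sf}
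\end{equation}
The coefficients depend on how the fluid is described \cite{BA}. The prescription of Ref.~\cite{GS}, namely $L_m=p$ and $\tau_{\mu\nu}=0$, gives $W=Z(\rho+p)$ and $P=0$. The variational description \cite{brown} has $L_m=-\rho$ and a number density that varies as $\delta n=\frac n2(g_{\mu\nu}+u_\mu u_\nu)\delta g^{\mu\nu}$. It gives $W=P=\frac12(\rho+p)[F_L+(1-3c_s^2)F_T]$, where $c_s$ is the adiabatic sound speed. The classification below uses only the form (\ref{Sf}), so it holds for both.

For an electromagnetic field, $L_m=-\frac14\cF_{\mu\nu}\cF^{\mu\nu}$ and $T$ vanishes identically. Then
\begin{equation}
\Sigma_{\mu\nu}=\tfrac12F_L\cF_{\mu\alpha}\cF_\nu{}^\alpha,\qquad d\cF=0,\qquad\nabla_\mu(F_L\cF^{\mu\nu})=0.\label{Sem}
\end{equation}
For a real scalar field, $L_m=-\frac12(\nabla\Phi)^2-V(\Phi)$ and $T=-(\nabla\Phi)^2-4V$. Then
\begin{equation}
\Sigma_{\mu\nu}=Z\,\partial_\mu\Phi\,\partial_\nu\Phi,\qquad 2\nabla_\mu(Z\nabla^\mu\Phi)=(F_L+4F_T)V_\Phi.\label{Ss}
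\end{equation}
In a mixture with additive Lagrangian the tensors $\Sigma_{\mu\nu}$ add, the derivatives of $F$ being evaluated at the total $L_m$ and $T$.

In general relativity $W=\kappa(\rho+p)$, $F_L=2\kappa$ and $Z=\kappa$. The matter will be called \emph{normal} if the corresponding signs are kept: $W>0$ wherever a fluid is present and $W=0$ elsewhere, $F_L>0$ for an electromagnetic field, and $Z>0$ for a scalar field. Normal matter satisfies
\begin{equation}
\Sigma(k,k)\geq0\quad\text{for every null vector }k.\label{nec}
\end{equation}
The condition $f_L<-2\kappa$ of Ref.~\cite{GS} is $F_L<0$, which reverses the sign of the Maxwell term.

\section{G\"odel-type Metric}

The metric is $g=-(\theta^0)^2+(\theta^1)^2+(\theta^2)^2+dz^2$, with
\begin{equation}
\theta^0=dt+H(r)d\phi,\quad\theta^1=dr,\quad\theta^2=D(r)d\phi,\qquad H'=2\omega D,\quad D''=m^2D .
\end{equation}
Here $\omega>0$, $m^2$ is any real number, $H(0)=D(0)=0$ and $D'(0)=1$. A \emph{solution} will mean smooth fields on the whole simply connected homogeneous spacetime $M$. This spacetime contains CTCs if and only if $m^2<4\omega^2$ \cite{RT,calvao}. For $0<m^2<4\omega^2$ the critical radius obeys
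\begin{equation}
\sinh^2\frac{mr_c}{2}=\frac{m^2}{4\omega^2-m^2}.\label{rc}
\end{equation}
For $m^2=4\omega^2$ the spacetime is $AdS_3\times\mathbb R$.

It is convenient to define
\begin{equation}
a=4\omega^2-m^2,\quad b=m^2-2\omega^2,\quad\gamma=5\omega^2-2m^2,\quad\delta=m^2-\omega^2 .
\end{equation}
These constants satisfy $a+b=2\omega^2$, $2\gamma=a-3b$, $\gamma+\delta=a$ and $2a-\gamma=3\omega^2$. With $\bar g=g-dz^2$, the curvature is
\begin{equation}
\mathrm{Ric}=-b\,\bar g+a\,(\theta^0)^2,\qquad R=R_0\equiv2(\omega^2-m^2).\label{ric}
\end{equation}

The pair $\theta^1,\theta^2$ may be rotated through any position-dependent angle. Let $e_A$ be the dual frame, with $e_0=\partial_t$ and $e_3=\partial_z$, and write $X^A$ for the frame components of a vector $X$. The vector $e_0$ is Killing and $d\theta^0=2\omega\,\theta^1\wedge\theta^2$. Hence $\nabla e_3=0$ and, for some one-form $\alpha$,
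\begin{equation}
\nabla_Xe_0=\omega(X^2e_1-X^1e_2),\quad\nabla_Xe_1=\alpha(X)e_2+\omega X^2e_0,\quad\nabla_Xe_2=-\alpha(X)e_1-\omega X^1e_0.\label{conn}
\end{equation}
In particular $\theta^0([e_1,e_2])=-2\omega$, so that for any function $h$ on an open set
\begin{equation}
e_1h=e_2h=0\quad\Longrightarrow\quad e_0h=0.\label{comm}
\end{equation}

The components $k^0$ and $k^3$ of the tangent to a geodesic are conserved. Every geodesic thus has constant speed in the complete Riemannian metric $g+2(\theta^0)^2$, and so it is complete. Note also that if $\psi=\psi(z)$, then
\begin{equation}
S=-b\psi\,g+a\psi\,(\theta^0)^2+(b\psi-\psi'')\,dz^2,\qquad\Box\psi=\psi''.\label{Sz}
\end{equation}

\subsection{A bound for all matter contents}

Along an affinely parametrized null geodesic, Eq.~(\ref{fe}) gives
\begin{equation}
\ddot\psi=\psi\,\mathrm{Ric}(k,k)-\Sigma(k,k).\label{ray}
\end{equation}
Take $k^0=1$ and $k^3=0$, so that $\mathrm{Ric}(k,k)=a$. If $a\leq0$ and (\ref{nec}) holds, then $\ddot\psi\leq0$. A positive concave function on the real line is constant. Therefore $a\psi=\Sigma(k,k)$, and both sides must vanish. The vectors $k$ span the tangent spaces of the slices $z=$ const, so the following has been proved.

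\medskip\noindent\textbf{Result 1.} \emph{Every solution satisfying (\ref{nec}) has $m^2\leq4\omega^2$. If equality holds, then $\psi=\psi(z)$ and $\Sigma(k,k)=0$ for all null $k$ with $k^3=0$.}

\subsection{Integrability conditions}

More information follows from commuting derivatives of $\psi$, a standard method for equations involving a Hessian (see Ref.~\cite{BV} for the vacuum case). For a symmetric tensor $Q$ and a vector $Y$, define the two-form
\begin{equation}
\cD Q(Y):\ (X,X')\mapsto(\nabla_XQ)(X',Y)-(\nabla_{X'}Q)(X,Y).
\end{equation}
For a function $h$ and a one-form $\sigma$,
\begin{equation}
\cD(hg)(Y)=dh\wedge Y^\flat,\qquad\cD(h\sigma^2)(Y)=\sigma(Y)\,d(h\sigma)+h\,(\nabla_\bullet\sigma)(Y)\wedge\sigma,\label{rules}
\end{equation}
where $(\nabla_\bullet\sigma)(Y)$ is the one-form $X\mapsto(\nabla_X\sigma)(Y)$. By Eq.~(\ref{conn}), $(\nabla_\bullet\theta^0)(Y)=\omega(Y^2\theta^1-Y^1\theta^2)$.

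The Riemann tensor is that of the three-metric $\bar g$, whose Schouten tensor is $K=\frac14(a-b)\bar g+a(\theta^0)^2$. Put $\bar Y=\bar g(Y,\cdot)$ and $\bar d\psi=d\psi-\psi_z\,dz$. The Ricci identity gives
\begin{align}
\cD(\nabla\nabla\psi)(Y)&=\bar Y\wedge K(\nabla\psi,\cdot)+K(Y,\cdot)\wedge\bar d\psi\nonumber\\
&=\bar Y\wedge\left[\tfrac12(a-b)\,\bar d\psi-a(e_0\psi)\theta^0\right]+aY^0\,\theta^0\wedge\bar d\psi .
\end{align}
Subtract this from $\cD(\psi\,\mathrm{Ric})(Y)$, computed from Eqs.~(\ref{ric}) and (\ref{rules}). With $q=d\ln\psi$ and $q_A=q(e_A)$, one obtains the identity
\begin{align}
\psi^{-1}\cD S(Y)={}&\beta\wedge\bar Y+aY^0\,(2q_1\theta^1+2q_2\theta^2+q_3\,dz)\wedge\theta^0\nonumber\\
&+a\omega\left[2Y^0\,\theta^1\wedge\theta^2+(Y^2\theta^1-Y^1\theta^2)\wedge\theta^0\right],\label{id}
\end{align}
where $\beta=-\delta q_0\theta^0+\gamma(q_1\theta^1+q_2\theta^2)-bq_3\,dz$.

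For a fluid alone, or a scalar field alone, Eq.~(\ref{fe}) has the form
\begin{equation}
S=\lambda g+\cR,\qquad\mathrm{rank}\,\cR\leq1,\label{rank}
\end{equation}
with $\lambda$ and $\cR$ smooth. This equation will now be solved for $a\neq0$. Near a point where $\cR\neq0$, write $\cR=\psi\mu\,\sigma^2$ with $\mu\neq0$. Equation (\ref{rules}) then gives
\begin{equation}
\psi^{-1}\cD S(Y)=\psi^{-1}d\lambda\wedge Y^\flat+\mu\,(\nabla_\bullet\sigma)(Y)\wedge\sigma\qquad\text{whenever }\sigma(Y)=0.\label{int}
\end{equation}

\medskip\noindent\emph{Step 1: $\cR$ has no axial component.} At the given point, rotate the frame so that $\sigma(e_2)=0$. Compare Eqs.~(\ref{id}) and (\ref{int}) for $Y=e_2$, and take the exterior product with $\theta^2\wedge\sigma$. Only $a\omega\,\theta^1\wedge\theta^0\wedge\theta^2\wedge\sigma=0$ remains, so $\sigma(e_3)=0$. Let $\mathcal U$ be the open set where $\cR_{11}+\cR_{22}\neq0$.

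\medskip\noindent\emph{Step 2: the case of empty $\mathcal U$.} Here $\cR=A(\theta^0)^2$ for a smooth function $A$. Compare Eq.~(\ref{id}) with $\cD S(Y)$ computed from Eq.~(\ref{rules}). Evaluating $\cD S(e_2)$ on $(e_1,e_0)$ and on $(e_1,e_2)$, and $\cD S(e_0)$ on $(e_1,e_0)$, gives
\begin{equation}
a\psi=A,\qquad\gamma\,e_1\psi=e_1\lambda,\qquad(2a-\gamma)\,e_1\psi=e_1A-e_1\lambda .
\end{equation}
Hence $a\,e_1\psi=0$. The direction of $e_1$ is arbitrary, so (\ref{comm}) gives $\psi=\psi(z)$. By Eq.~(\ref{Sz}),
\begin{equation}
\cR=a\psi\,(\theta^0)^2,\qquad\lambda=-b\psi,\qquad\psi''=b\psi.\label{caseA}
\end{equation}

\medskip\noindent\emph{Step 3: on $\mathcal U$ there is no dependence on $z$.} Locally the frame and $\mu$ can be chosen so that
\begin{equation}
\sigma=\theta^1-s\,\theta^0,\qquad\psi\mu=\cR_{11}+\cR_{22},
\end{equation}
with $s$ a smooth function. The kernel of $\sigma$ is spanned by $e_2$, $e_3$ and $w=e_0+se_1$. Since $S(e_3,\cdot)=-d\psi_z=\lambda\,dz$, the one-form $d\lambda$ is proportional to $dz$. Use Eq.~(\ref{int}) with $Y=e_2$ on $(e_3,e_2)$, and with $Y=w$ on $(e_3,w)$. The results are
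\begin{equation}
-bq_3=\lambda_z/\psi,\qquad-bq_3(s^2-1)+aq_3=(s^2-1)\lambda_z/\psi .
\end{equation}
Thus $q_3=0$, and $\lambda=-\psi_{zz}=0$.

\medskip\noindent\emph{Step 4: the remaining conditions on $\mathcal U$.} From Eq.~(\ref{conn}),
\begin{equation}
(\nabla_\bullet\sigma)(e_2)=\alpha-s\omega\,\theta^1,\qquad(\nabla_\bullet\sigma)(w)=-ds+\omega(s^2-1)\theta^2 .
\end{equation}
Put $\Delta=\gamma s^2+3\omega^2$. Evaluate Eq.~(\ref{int}) on the pairs $(w,e_2)$, $(w,e_1)$ and $(e_2,e_1)$. For $Y=e_2$ and $Y=w$, respectively, this gives
\begin{align}
\gamma sq_1&=\delta q_0, & \mu\,\alpha(w)&=\mu\omega s^2-a\omega, & \mu\,\alpha(e_2)&=-\gamma q_1,\label{c1}\\
\Delta q_2&=3a\omega s, & \mu\,w(s)&=\Delta q_1, & \mu\,e_2(s)&=\mu\omega(s^2-1)+2a\omega-\gamma sq_2.\label{c2}
\end{align}
Note that $\Delta\neq0$. Indeed, $\Delta=0$ would imply $s=0$, and hence $\Delta=3\omega^2$. Equation (\ref{rank}) itself, with $\lambda=0$, reads
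\begin{align}
X(q_0)&=\omega(X^2q_1-X^1q_2)-q(X)q_0+2\omega^2X^0+\mu s\,\sigma(X),\label{h0}\\
X(q_1)&=\alpha(X)q_2+\omega X^2q_0-q(X)q_1-bX^1-\mu\,\sigma(X),\label{h1}\\
X(q_2)&=-\alpha(X)q_1-\omega X^1q_0-q(X)q_2-bX^2.\label{h2}
\end{align}
Inserting the values of $\alpha$ from Eq.~(\ref{c1}),
\begin{gather}
e_2(q_0)=\omega q_1-q_0q_2,\qquad e_2(q_1)=\omega q_0-(1+\gamma/\mu)q_1q_2,\nonumber\\
w(q_2)=a\omega q_1/\mu-(\omega s+q_2)\,q(w).
\end{gather}
Now differentiate the first relation in (\ref{c1}) along $e_2$, and the first relation in (\ref{c2}) along $w$. With $J=2q_1(a\omega-\gamma sq_2)/\mu$, one finds
\begin{equation}
\gamma\left[J+\omega s\,q(w)\right]=a\omega q_1,\qquad\Delta\left[J+(\omega s+q_2)\,q(w)\right]=0 .
\end{equation}
Eliminating $J$, and using $\gamma q(w)=\gamma q_0+\gamma sq_1=aq_0$, leads to
\begin{equation}
\omega q_1+q_0q_2=0.\label{key}
\end{equation}

Suppose that $q_0\neq0$ on an open set. There Eqs.~(\ref{c1}) and (\ref{key}) give $\gamma sq_2+\delta\omega=0$. Multiplying by $\Delta$ and using Eq.~(\ref{c2}),
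\begin{equation}
\gamma(3a+\delta)s^2+3\delta\omega^2=0 .
\end{equation}
This polynomial in $s$ is not zero, because for $\delta=0$ its leading coefficient is $3a^2$. So $s$ is locally constant. Then Eq.~(\ref{c2}) gives $q_1=0$, Eq.~(\ref{key}) gives $q_2=0$, and (\ref{comm}) gives $q_0=0$, a contradiction. Therefore $q_0=q_1=0$ throughout $\mathcal U$.

\medskip\noindent\emph{Step 5: integration.} Equation (\ref{h0}) with $X=e_0$ and $X=e_1$ now gives $\mu s^2=2\omega^2$ and $q_2=2\omega/s$. The first relation in (\ref{c2}) becomes $(2\omega^2+m^2)s^2=6\omega^2$. Thus $q_2$ is locally constant, and Eq.~(\ref{h2}) with $X=e_2$ gives $q_2^2=-b$. Comparing the two values of $q_2^2$,
\begin{equation}
\tfrac23(2\omega^2+m^2)=2\omega^2-m^2 .
\end{equation}
Take $m>0$, and fix the common sign of $e_1$ and $e_2$ by $s>0$. Then
\begin{equation}
m^2=\tfrac25\,\omega^2,\qquad s=\sqrt{5/2},\qquad q_2=2m,\qquad\mu=2m^2 .
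\end{equation}
Since $(\cR_{11}+\cR_{22})/\psi=2m^2$ on $\mathcal U$, this set is also closed. Hence it is all of $M$.

Define $x$ by $\psi=e^{2mx}$, so that $\theta^2=dx$. Equation (\ref{h1}) gives $\alpha=-m\theta^1-\omega\theta^0$, and hence $d\theta^1=m\,dx\wedge\theta^1$. It follows that $\theta^1=e^{mx}dy$ and, after a shift of $t$, that $\theta^0=dt-\sqrt{10}\,e^{mx}dy$. The solution is
\begin{gather}
g=-\left(dt-\sqrt{10}\,e^{mx}dy\right)^2+dx^2+e^{2mx}dy^2+dz^2,\qquad\psi=e^{2mx},\nonumber\\
\lambda=0,\qquad\cR=m^2\psi\left(\sqrt5\,dt-6\sqrt2\,e^{mx}dy\right)^2,\qquad\Box\psi=6m^2\psi.\label{caseB}
\end{gather}
The converse is easily checked. In the $(t,y)$ block $\nabla_i\nabla_j\psi=m\psi\,\partial_xg_{ij}$, and Eq.~(\ref{ric}) gives
\begin{equation}
(S_{tt},S_{ty},S_{yy})=m^2\psi\left(5,\,-6\sqrt{10}\,e^{mx},\,72\,e^{2mx}\right),
\end{equation}
with all other components zero.

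\medskip\noindent\textbf{Result 2.} \emph{For $m^2\neq4\omega^2$, the only solutions of Eq.~(\ref{rank}) with $\psi>0$ are (\ref{caseA}) and, up to isometry, (\ref{caseB}). In both of them $\cR$ vanishes nowhere, and the one-form $\sigma$ is timelike with $\sigma\wedge d\sigma\neq0$.}

\subsection{Perfect Fluid}

Here $\cR=W(u^\flat)^2$ and $\lambda=P+\frac12F-\Box\psi$. Assume either that the fluid is normal and present somewhere, or that $W<0$ everywhere. The first task is to exclude $a=0$. For a normal fluid Result 1 does this, since $g(u,k)\neq0$ for null $k$.

Suppose then that $W<0$ and $a=0$. Equation (\ref{id}) reduces to $\cD S(Y)=\psi\beta\wedge\bar Y$, with $\psi\beta=-3\omega^2\bar d\psi-2\omega^2\psi_z\,dz$. Let $X,X',N$ be an orthonormal basis of $u^\perp$ with $dz(X)=dz(X')=0$. Then $N^3\neq0$, because $u^\perp$ is spacelike. Use Eq.~(\ref{int}) with $Y=X'$ on $(X,X')$, and with $Y=N$ on $(X,N)$:
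\begin{equation}
\psi\beta(X)=X(\lambda),\qquad\left[1-(N^3)^2\right]\psi\beta(X)=X(\lambda).
\end{equation}
Hence $X(\psi)=0$, and likewise $X'(\psi)=0$. On each slice $z=$ const, therefore, $\bar d\psi=hU^\flat$, where $U$ is the unit timelike vector along the projection of $u$.

On the slice the field equation reads $\nabla(hU^\flat)=\nu\bar g-\bar W(U^\flat)^2$, for some functions $\nu$ and $\bar W\neq0$. So $h$ cannot vanish on an open subset of the slice. Where $h\neq0$, the equation gives $\nabla_UU=0$, and $\nabla_XU=\vartheta X$ for $X\perp U$, with $\vartheta=\frac12\mathrm{div}\,U$. These relations extend to the whole slice by continuity. The Raychaudhuri equation is then $\dot\vartheta=-\vartheta^2-\omega^2$. Every solution of it diverges in finite proper time, contradicting geodesic completeness.

Thus $a\neq0$, and Result 2 gives the full list.

\medskip\noindent\textbf{Result 3.} \emph{Such a fluid solves Eq.~(\ref{fe}) if and only if $m^2\neq4\omega^2$ and one of the following holds.}

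\emph{(i) Comoving flow: $m^2\geq2\omega^2$, $u=e_0$, $\psi=\psi(z)$ and}
\begin{equation}
\psi''=(m^2-2\omega^2)\psi,\qquad W=(4\omega^2-m^2)\psi,\qquad F+2P=0.\label{fl1}
\end{equation}

\emph{(ii) Tilted flow: $m^2=\frac25\omega^2$ and, in the coordinates (\ref{caseB}),}
\begin{equation}
u=\frac{\sqrt5\,e_0+\sqrt2\,e_1}{\sqrt3},\qquad\psi=e^{2mx},\qquad W=3m^2\psi,\qquad F+2P=12m^2\psi.\label{fl2}
\end{equation}

The inequality in (i) holds because for $m^2<2\omega^2$ every solution of the equation for $\psi$ has a zero. For $m^2=2\omega^2$, positivity makes $\psi$ constant, and this is the case found in Ref.~\cite{GS}. In all other cases $\psi$ is unbounded. Hence \emph{a perfect-fluid solution with bounded $f_R$ is necessarily the G\"odel universe}. This extends the theorems of Refs.~\cite{BZ,RS} to curvature-matter couplings and to arbitrary flows. A density proportional to a $z$-dependent gravitational coupling, as in (i), appeared earlier in Brans-Dicke theory \cite{BD}.

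It remains to show that all the cases occur. With the prescription of Ref.~\cite{GS}, take
\begin{equation}
f=(R-2\Lambda)(1+cT)-\tfrac12\kappa T .\label{model}
\end{equation}
Then $\psi=1+cT$, $Z=\frac12\kappa+c(R_0-2\Lambda)$ and $F=(R_0-2\Lambda)\psi+\frac12\kappa(\rho+p)$.

For any $2\omega^2\leq m^2<4\omega^2$, choose $c=-\kappa/a$ and $\Lambda=R_0/2+a/4$. This gives $Z=\kappa$, and Eqs.~(\ref{fl1}) are solved by
\begin{equation}
\psi=\cosh(\sqrt b\,z),\qquad\rho=\frac{a}{4\kappa}(4\psi-1),\qquad p=\frac{a}{4\kappa}.
\end{equation}
By Eq.~(\ref{rc}), a fluid alone can thus make $\omega r_c$ arbitrarily large, although never infinite.

For the tilted flow, choose $c=\kappa/(21m^2)$ and $\Lambda=6m^2$. Now $R_0=3m^2$ and $Z=\kappa/14$, and Eqs.~(\ref{fl2}) are solved by
\begin{equation}
\rho=\frac{21m^2}{4\kappa}\left(5e^{2mx}+1\right),\qquad p=\frac{21m^2}{4\kappa}\left(3e^{2mx}-1\right).
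\end{equation}
Both fluids are normal and obey the dominant energy condition. They have $dp/d\rho=0$ and $3/5$, respectively.

These solutions do not rely on setting $\tau_{\mu\nu}=0$. For variational dust with $F_T=0$ one has $W=P=\frac12\rho F_L$. With $c>0$, case (i) is realized for every $a\neq0$, $b\geq0$ by $F=-c(R-R_0-2a)L_m$ and $\rho=\psi/c$. Case (ii) is realized by $F=-c(R+3m^2)/L_m$ and $\rho=c/\psi$. In both examples $\nabla_\mu(\rho u^\mu)=0$, and the Euler equation follows from the divergence of Eq.~(\ref{fe}).

\subsection{Electromagnetic Field}

Let the source be any nonzero electromagnetic field. Suppose first that $F_L>0$. Then $\Sigma(k,k)=0$ only if $k$ is a principal null direction of $\cF$, and a nonzero field has at most two of these at a point. Result 1 therefore gives $m^2<4\omega^2$.

Suppose instead that $F_L\leq0$. Along the null geodesics with tangent $e_0+e_3$, Eq.~(\ref{ray}) gives $\ddot\psi\geq2\omega^2\psi$. So $\psi=f_R(R_0,L_m,0)$ is unbounded, and $L_m$ cannot remain in a compact subset of the domain of $f$.

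Consider now the aligned field used in Ref.~\cite{GS},
\begin{equation}
\cF=E(z)\,dz\wedge\theta^0+B(z)\,\theta^1\wedge\theta^2,\qquad L_m=\tfrac12(E^2-B^2).
\end{equation}
For this field $\Sigma=\frac12F_L\{B^2g+(E^2+B^2)[(\theta^0)^2-dz^2]\}$. By Eqs.~(\ref{fe}), (\ref{Sem}) and (\ref{Sz}), the complete system is
\begin{gather}
\psi''=2\omega^2\psi,\qquad F_L(E^2+B^2)=2(4\omega^2-m^2)\psi,\qquad F=F_LE^2,\label{em1}\\
B'=2\omega E,\qquad(F_LE)'=-2\omega F_LB.\label{em2}
\end{gather}
The first equation has no bounded positive solution. The field $E+iB=E_0e^{2i\omega(z-z_0)}$ of Ref.~\cite{GS} has a periodic $L_m$, so it is not a solution for any $f$. The same obstruction is visible in that paper, where Eqs.~(33) and (35) together imply $\omega^2f_R=0$.

Electromagnetic solutions nevertheless exist. For any $a\neq0$ and $c,E_0>0$, take
\begin{equation}
F=c\left(R-R_0+\tfrac43a\right)L_m^{1/4},\qquad E=E_0e^{2\sqrt2\,\omega z},\qquad B=E/\sqrt2 .
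\end{equation}
Then $L_m=E^2/4$, $\psi\propto e^{\sqrt2\,\omega z}$, $F=\frac43a\psi$ and $F_L=F/E^2$. Equations (\ref{em1}) and (\ref{em2}) all hold, and $F_L$ has the sign of $a$.

\medskip\noindent\textbf{Result 4.} \emph{Let the only source be a nonzero electromagnetic field, with no assumed symmetry. If $F_L>0$, then $m^2<4\omega^2$, and every such metric occurs for some $f$. If $F_L\leq0$, then $f_R$ is unbounded.}

\subsection{Scalar field}

Here Eq.~(\ref{rank}) holds with $\cR=Z\,d\Phi^2$. If $a\neq0$, Result 2 shows that $\cR$ vanishes nowhere, so $\sigma$ is proportional to $d\Phi$. This contradicts $\sigma\wedge d\sigma\neq0$. Hence $a=0$, whatever the potential and the sign of $Z$.

If $Z>0$, Result 1 gives $k(\Phi)=0$ for all null $k$ with $k^3=0$, so that $\Phi=\Phi(z)$. Equations (\ref{fe}), (\ref{Ss}) and (\ref{Sz}) then become
\begin{equation}
Z\Phi'^2=2\omega^2\psi-\psi'',\qquad F=-2Z\Phi'^2,\qquad2(Z\Phi')'=(F_L+4F_T)V_\Phi.\label{sc}
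\end{equation}

\medskip\noindent\textbf{Result 5.} \emph{Every solution whose only source is one real scalar field has $m^2=4\omega^2$. For $Z>0$, the solutions are exactly the fields $\Phi(z)$ satisfying Eqs.~(\ref{sc}).}

\medskip
For $V=0$ these equations give a simple criterion. The product $j=Z\Phi'$ is constant. It is nonzero, since otherwise $\psi$ would be constant and the first equation would fail. Thus $F=-2|j\Phi'|$, and $\Phi'$ can vary only if $F(-6\omega^2,-v/2,-v)$ is proportional to $\sqrt v$ on an interval of $v$. Apart from this exceptional case, $\Phi=\epsilon z+\Phi_0$, and a solution exists if and only if
\begin{equation}
F=-4\omega^2f_R,\qquad Z\epsilon^2=2\omega^2f_R\qquad\text{at }(R,L_m,T)=(-6\omega^2,-\epsilon^2/2,-\epsilon^2).
\end{equation}
For $f=R-2\Lambda$ this gives $\kappa\epsilon^2=-\Lambda=2\omega^2$, which is the solution of Ref.~\cite{RT}.

\subsection{Combined sources}

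Finally, take a normal mixture of perfect fluids, an electromagnetic field and a scalar field, and suppose that there are no CTCs. By Result 1, $m^2=4\omega^2$, and for every null $k$ with $k^3=0$
\begin{equation}
\sum_iW_i\,g(u_i,k)^2+\tfrac12F_L\,|\cF(k,\cdot)|^2+Z\,k(\Phi)^2=0 .
\end{equation}
Each term is non-negative, so each vanishes. As in the preceding subsections, this gives $W_i=0$, $\cF=0$ and $\Phi=\Phi(z)$.

\medskip\noindent\textbf{Result 6.} \emph{A G\"odel-type solution with normal matter is causal if and only if it is $AdS_3\times\mathbb R$, with no fluid, no electromagnetic field, and a scalar field obeying Eqs.~(\ref{sc}).}

\medskip
In particular, the combination of a fluid and an electromagnetic field studied in Ref.~\cite{GS} can be causal only if $W$ or $F_L$ fails to be positive.

\section{Particular case: exponential $f(R,L_m)$ gravity}

In the present conventions, the exponential model of Refs.~\cite{fRL,GS} is
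\begin{equation}
F=-2\Lambda\exp\left(-\frac{R+2\kappa L_m}{2\Lambda}\right),
\end{equation}
and the case considered in Ref.~\cite{GS} is $\Lambda>0$. Here $\psi>0$, $F=-2\Lambda\psi$, $F_L=2\kappa\psi$ and $Z=\kappa\psi$. Electromagnetic fields, scalar fields and fluids with $\rho+p>0$ are therefore always normal.

By Result 6, no solution containing an electromagnetic field is causal. This excludes the causal interval of $\Lambda$ proposed in Ref.~\cite{GS}. An aligned field alone gives no solution at all. Indeed, Eqs.~(\ref{em1}) require $\kappa E^2=-\Lambda$ and $\kappa(E^2+B^2)=a$. So $B$ is constant and $E\neq0$, contradicting $B'=2\omega E$.

For a fluid with $L_m=p$ and $\Lambda>0$, one has $F+2P=-2\Lambda\psi<0$. Neither case of Result 3 is then possible, so even the G\"odel universe is not a solution. It is recovered with $L_m=-\rho$, provided that $\kappa(\rho+p)=\Lambda=2\omega^2$.

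For a scalar field, Eqs.~(\ref{sc}) reduce to
\begin{equation}
\kappa\Phi'^2=\Lambda,\qquad\frac{d^2}{dz^2}e^{\kappa V/\Lambda}=(2\omega^2-\Lambda)\,e^{\kappa V/\Lambda}.
\end{equation}
With normal matter, these are all the causal solutions of the model. They require $0<\Lambda\leq2\omega^2$, with equality exactly when $V$ is constant.

\section{Discussions and Final Remarks}

The homogeneous G\"odel-type metrics supported by a normal fluid, electromagnetic field or scalar field in $f(R,L_m,T)$ gravity have been determined without an ansatz for the matter. The curvature-matter coupling enlarges the set of solutions. A perfect fluid supports every ratio $2\leq m^2/\omega^2<4$ and the isolated ratio $2/5$, and an electromagnetic field can support a rotating universe by itself. However, all these solutions contain CTCs. For normal matter the only causal geometry is the one found by Rebou\c{c}as and Tiomno in general relativity, and it requires a pure scalar source.

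Results 1 and 2 use only the form of Eq.~(\ref{fe}). They therefore apply to any Lagrangian built from $R$ and from matter scalars containing no derivatives of the metric. This includes the $f(R,T)$, $f(R,L_m)$, $f(R,L_m,\phi,X)$ and Brans-Dicke theories. In the last two, Result 2 applies when the source term has rank at most one, as it does for the scalar field alone.

Some questions remain open. Normality is a sign condition, and the stability of the solutions has not been studied. The new fluid solutions have unbounded $f_R$, as Result 3 shows they must, and the examples use specially chosen couplings. For non-aligned electromagnetic fields and for mixtures of normal matter, the question of causality has been settled, but the matter configurations of the non-causal solutions have not been listed.

\end{document}
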